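# Balanced Multispin Coding for Parallel Tempering Simulation of the three-dimensional Edwards-Anderson Model

Claude

*Autonomous unpublished manuscript*

## Abstract

Multispin coding of spin glasses involves a trade-off. Independent random numbers for the $w$ bits of a word are expensive, while a shared random number correlates the bits and can cancel most of the gain from packing them. We present Balanced Multispin Coding (BMSC), which removes this trade-off for parallel tempering of the three-dimensional Edwards-Anderson model. Every bit follows the standard Markov chain exactly. A word update takes 22 logic instructions and at most 21 memory accesses, and a group of $n$ spin flip attempts takes at most eight random numbers. For every observable, temperature set, field and run length, the variance of the group average is at most $(\sigma^2-W_T-W_J)/(n-d)$. Here $\sigma^2/n$ is the variance for independent runs, $d\le4$ in the basic design, and $W_T$ and $W_J$ are explicit thermal and disorder contributions that cancel. For any observable that responds to temperature, we prove that sharing a random number inflates the variance linearly in $w$, whereas BMSC falls below independent runs for large $n$. At high temperature, the disorder variance of the energy decays faster than $1/n$, uniformly in the volume. All results are analytical, and no timings are reported.

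## 1. Introduction

The precision of a spin glass simulation is limited by the number of spin flips that can be afforded. Each disorder realization relaxes slowly, and thousands of realizations must be averaged. For the Edwards-Anderson (EA) model [1], the standard tools are parallel tempering [2] and multispin coding, in which one instruction acts on all the spins stored in a word.

Fang et al. [3] combined the two on a GPU and reached 33.5 picoseconds per flip attempt. Their Compact Asynchronous Multispin Coding (CAMSC) computes energies in parallel, but still spends one random number, one table look-up and one comparison on each spin. With a random number shared inside the word they reached 17.6 picoseconds, with tempering switched off.

Later work followed two routes. The first packs different realizations into a word and shares the random number. Lulli, Bernaschi and Parisi [4] reached about 3 picoseconds in this way, for Metropolis dynamics on a newer GPU. The realizations are then correlated, and the effective number of samples in a word is less than its width (see the measurements for a related scheme in [5]). The second route generates independent acceptance bits more cheaply [6, 7], at a cost per word that grows with the width. Randomly filled or shuffled tables of masks [8, 9] lie between the two and control the correlations only approximately. Other recent advances change the Markov chain itself [10, 11], which we do not do.

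In this paper we design the correlations between the bits so that they reduce the error. A look-up table delivers acceptance masks that are exactly stratified over a group of $n$ realizations. The couplings are chosen so that each plaquette is frustrated in exactly half of the group. At zero field, the work per word exceeds that of the bare update circuit by three loads. The variance is never more than $n/(n-4)$ times that of independent runs, and it is smaller once the cancelled terms exceed a fraction $4/n$ of it.

Several ingredients are known. The stratification is Latin hypercube sampling [12], which removes the additive part of the variance [13] and is never worse than $n-1$ independent points [14]. It has been applied to parallel Markov chains by Craiu and Meng [15]; see also [16]. Random shifted and jittered lattices have the same pair distribution as Latin hypercubes [17]. Our variance calculation uses the dual lattice argument [18], and our choice of couplings uses Varshamov's avoidance argument [19]. Selected disorder realizations and control variates have been used in [20–22]. To our knowledge, the new contributions are the exact constant-cost multispin realization, the loop-balanced couplings with a joint guarantee for all observables, and the separations from existing schemes in Section 5.

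The improvement that we prove is in operation counts and variance. We have not run the algorithm and do not claim a measured time per flip.

Section 2 defines the simulation. Section 3 describes the design and the performance metric, and Section 4 its implementation. Section 5 contains the results and their proofs. Section 6 concludes.

## 2. Theoretical Background

### 2.1 Edwards-Anderson Model

We take a periodic cubic lattice with even side $L\ge6$ and $N=L^3$ spins $S_i=\pm1$. The Hamiltonian is

$$H=-\sum_{\langle ij\rangle}J_{ij}S_iS_j+h\sum_iS_i ,$$

with independent couplings equal to $\pm1$ with probability $1/2$. For a set $C$ of bonds we write $\chi_C(J)=\prod_{e\in C}J_e$.

### 2.2 Metropolis Updates and Parallel Tempering

A sweep updates one sublattice and then the other. At inverse temperature $\beta=1/T$, a flip is accepted if $U<e^{-\beta\Delta E}$, where $U$ is uniform on $[0,1)$.

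Let $t\in\{0,\dots,6\}$ count the neighbors $j$ of site $i$ with $J_{ij}S_j=-1$, and put $\varphi=6-2t-h$. Then $\Delta E=2S_i\varphi$. The spin therefore flips if $S_i\varphi<0$, or if

$$U<p_t:=e^{-2\beta|6-2t-h|}.\tag{1}$$

There are at most seven thresholds below one. At $h=0$ there are three, namely $p$, $p^2$ and $p^3$ with $p=e^{-4\beta}$.

After a fixed number of sweeps, configurations at adjacent temperatures are exchanged with probability $\min\{1,e^{(\beta-\beta')(H-H')}\}$.

### 2.3 Runs and Observables

A *run* is the whole simulation of one realization, including all temperatures and any replicas needed for overlaps. It is determined by three independent inputs:

- the couplings $J$;
- one uniform number $U_\alpha$ for each flip attempt $\alpha$;
- the remaining randomness $\eta$, used for the initial spins and the exchanges.

An *observable* is any bounded function $O(J,U,\eta)$, such as a time average. Its mean is $\mu$ and its variance is $\sigma^2$. We make no assumption about equilibration.

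## 3. The Framework

### 3.1 Map Realizations to Bits

Let $w\le n$ be powers of two. We simulate a *group* of $n$ realizations, called *lanes*. For each site and temperature, the group occupies $n/w$ words, and lane $x=gw+j$ is bit $j$ of word $g$.

We identify $\{0,\dots,n-1\}$ with the finite field $\mathbb F_n$ through a polynomial basis, so that field addition is bitwise XOR. Let $\psi(y)=(-1)^{y\bmod 2}$. The functions $y\mapsto\psi(uy)$, $u\in\mathbb F_n$, are the additive characters of $\mathbb F_n$, and

$$\frac1n\sum_{x}\psi(Ax)=\mathbf 1\{A=0\}.\tag{2}$$

Each lane has its own independent input $\eta^x$.

### 3.2 Map Random Numbers to Lanes

For each attempt $\alpha$, draw independently a uniform $a_\alpha\in\mathbb F_n\setminus\{0\}$, a uniform $c_\alpha\in\mathbb F_n$, and uniform numbers $V_{\alpha,0},\dots,V_{\alpha,n-1}\in[0,1)$. Lane $x$ uses

$$R^x_\alpha=a_\alpha(x+c_\alpha),\qquad U^x_\alpha=\frac{R^x_\alpha+V_{\alpha,R^x_\alpha}}{n}.\tag{3}$$

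The first formula is evaluated in the field. In the second, $R^x_\alpha$ is read as an integer. Each interval $[r/n,(r+1)/n)$ receives exactly one lane. Section 4.1 shows that at most seven of the $V_{\alpha,r}$ need to be generated.

### 3.3 Map Couplings to Lanes

Fix an order of the bonds and a family $\mathcal F$ of nonempty sets of bonds. Choose $d$ with $1\le d<n$ such that every bond is the last bond of at most $d$ members of $\mathcal F$. The basic choice is the family of plaquettes, with $d=4$. The empty family, with $d=1$, is also allowed.

Visit the bonds in order. Give bond $e$ a label $a_e\in\mathbb F_n$, uniform among the values for which $\sum_{e'\in C}a_{e'}\ne0$ for every $C\in\mathcal F$ whose last bond is $e$. Each such $C$ excludes one value, so at least $n-d$ values remain. Then draw independent fair signs $\varepsilon_e$ and set

$$J^x_e=\varepsilon_e\,\psi(a_ex).\tag{4}$$

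By (2), every $C\in\mathcal F$ has $\chi_C(J^x)=-1$ in exactly half of the lanes. This construction is carried out once, before the run.

### 3.4 Discussion

Time per flip is not a sufficient metric when lanes are correlated. Let $\bar O$ be the average of $O$ over a group of $n$ lanes, and let $c$ be the cost per flip attempt. We define

$$\Phi=\frac{n\,\mathrm{Var}\,\bar O}{\sigma^2},\qquad c_{\rm eff}=c\,\Phi .\tag{5}$$

With independent groups and a fixed run length, the work needed to reach a given error bar is proportional to $c_{\rm eff}$. Independent runs, such as those of [3], have $\Phi=1$.

We count a bitwise function of three words as one logic instruction, as on current NVIDIA GPUs and in AVX-512. Address arithmetic, loop control and the one-time set-up are not counted. Random numbers are treated as ideal and are counted separately.

## 4. Implementation

### 4.1 Mask Look-up Table

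For a cutoff $K\in\{0,\dots,n\}$, a nonzero $a\in\mathbb F_n$ and $y\in\mathbb F_n$, let $\mathsf T_K[a,y]$ be the word whose bit $j$ is set when the field element $a(y+j)$, read as an integer, is less than $K$.

For a threshold $p_t<1$, put $r_t=\lfloor np_t\rfloor$ and

$$K_t=r_t+\mathbf 1\{V_{\alpha,r_t}<np_t-r_t\}.\tag{6}$$

By (3), $U^x_\alpha<p_t$ holds exactly when $R^x_\alpha<K_t$. Since $x+c_\alpha=(gw\oplus c_\alpha)+j$ in the field, the acceptance mask of word $g$ is

$$M_t=\mathsf T_{K_t}[a_\alpha,\;gw\oplus c_\alpha].\tag{7}$$

For $p_t=1$ the mask is the constant word of ones. Thresholds with the same $r_t$ use the same $V_{\alpha,r_t}$.

The whole group thus needs one random number for the pair $(a_\alpha,c_\alpha)$. Each threshold adds at most one random number, one comparison and one addition. The probabilities are not rounded to multiples of $1/n$, because (6) accounts for the fractional part.

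Each cutoff in use takes $n(n-1)$ words, shared by all sites, temperatures and groups. For $w=32$ this is about 4 KiB at $n=32$ and 255 KiB at $n=256$. In the latter case, all temperatures $T\le2$ at $h=0$ together need only $K\le35$, or less than 9 MiB.

### 4.2 Spin Update

We encode the value $-1$ by the bit 1. A full adder takes two logic instructions, one for parity and one for majority. A word of spins $S$ is updated as follows.

1. Form the six products $J_{ij}S_j$ by XOR (6 instructions).
2. Add them with two full adders, a half adder on the two sums, and a full adder on the three carries. This gives the three binary digits of $t$ (8 instructions).
3. Use these digits to select $M=M_t$ in each lane, with a binary tree of bitwise selections (6 instructions).
4. Compute $D=\mathbf 1\{\varphi<0\}$ from the three digits (1 instruction).
5. Replace $S$ by $S\oplus(M\vee(S\oplus D))$ (1 instruction).

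This is rule (1), in 22 logic instructions. The update loads seven spin words and six coupling words and stores one word. We call these 36 operations the *bare update*. The masks add at most seven loads, or three at $h=0$.

### 4.3 Parallel Tempering Moves

The energies of all lanes are obtained by adding $3N$ bond words and $N$ spin words with full adders. This takes $11N+O(\log N)$ logic instructions per lattice of words. Each lane then makes its own exchange decisions, using $O(\log N)$ scalar operations and at most one random number for each pair of temperatures. The accepted exchanges form a mask, and two bitwise selections per site exchange the configurations.

A tempering step therefore costs $O(1/w+N^{-1}\log N)$ operations per spin. It is the same for every scheme that packs realizations into words.

## 5. Analytical Results

### 5.1 Cost and Variance

For a single run, put $R_\alpha=\lfloor nU_\alpha\rfloor$ and define

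$$W_T=\sum_\alpha\mathrm{Var}\big(\mathbb E[O\mid R_\alpha]\big),\qquad W_J=\sum_{C\in\mathcal F}\big(\mathbb E[O\chi_C]\big)^2 .$$

These are the parts of $\sigma^2$ explained by single flip attempts and by the members of $\mathcal F$.

**Theorem 1.** *For every lattice size, temperature set, field and run length, BMSC has the following properties.*

*(a) Every lane has exactly the distribution of a standard run. In particular, $\mathbb E\bar O=\mu$.*

*(b) A word update takes 22 logic instructions and at most 21 memory accesses (17 at $h=0$). A group of $n$ attempts takes, in addition, at most 8 random numbers and 14 scalar operations (4 and 6 at $h=0$).*

*(c) For every observable,*

$$\mathrm{Var}\,\bar O\le\frac{\sigma^2-W_T-W_J}{n-d}.\tag{8}$$

*Proof.* Fix $x$. The signs $\varepsilon_e$ make the $J^x_e$ independent and fair. The shifts $c_\alpha$ make the $R^x_\alpha$ independent and uniform, and the $V$'s supply independent uniform fractional parts. This proves (a). Part (b) was shown in Section 4.

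For (c), let $\mathcal G$ be generated by all $a_e,\varepsilon_e,a_\alpha,c_\alpha$, and put $F(J,R)=\mathbb E[O\mid J,R]$. The map $x\mapsto R^x_\alpha$ is a bijection, so different lanes use different $V$'s. The lanes are therefore independent given $\mathcal G$. By the law of total variance and (a),

$$\mathrm{Var}\,\bar O=\frac{\sigma^2-\mathrm{Var}F}{n}+\mathrm{Var}\Big(\frac1n\sum_xF(J^x,R^x)\Big).\tag{9}$$

Expand $F$ in the orthonormal characters

$$\chi_{C,u}(J,R)=\chi_C(J)\prod_\alpha\psi(u_\alpha R_\alpha),$$

with coefficients $\hat F(C,u)$. Put $b_\alpha=a_\alpha c_\alpha$ and

$$A(C,u)=\sum_{e\in C}a_e+\sum_\alpha u_\alpha a_\alpha .$$

Equations (3) and (4) give $\chi_{C,u}(J^x,R^x)=\chi_{C,u}(\varepsilon,b)\,\psi(A(C,u)x)$. By (2), the lane average of this character is $\chi_{C,u}(\varepsilon,b)\mathbf 1\{A(C,u)=0\}$.

Given all the labels $a$, the pair $(\varepsilon,b)$ is uniform, so the factors $\chi_{C,u}(\varepsilon,b)$ are orthonormal. The last term of (9) thus equals

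$$\sum_{(C,u)\ne(\emptyset,0)}\hat F(C,u)^2\;\mathbb P\{A(C,u)=0\}.\tag{10}$$

There are four kinds of terms.

1. $C=\emptyset$ and exactly one $u_\alpha$ is nonzero. Then $A\ne0$, since $a_\alpha\ne0$. The squared coefficients of these terms sum to $W_T$.
2. $u=0$ and $C\in\mathcal F$. Then $A\ne0$ by construction. The squared coefficients sum to $W_J$.
3. Any other term with some $u_\alpha\ne0$. Given the other labels, at most one of the $n-1$ values of $a_\alpha$ gives $A=0$.
4. $u=0$ and $C\notin\mathcal F$. Given the earlier labels, at most one of the at least $n-d$ values of the last label of $C$ gives $A=0$.

Hence (10) is at most $(\mathrm{Var}F-W_T-W_J)/(n-d)$. Substituting this in (9) gives (8). ∎

With plaquettes and $n=256$, no observable can lose more than 1.6% in variance. The theorem applies to every linear combination of observables, so it also controls the leading-order error of derived quantities such as the Binder ratio. Error bars can be computed from independent groups.

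### 5.2 Performance Evaluation

In the *shared scheme*, the $w$ lanes of a word use the same $U$ and have independent $J$ and $\eta$. Define

$$W_1=\sum_\alpha\mathrm{Var}\big(\mathbb E[O\mid U_\alpha]\big),\qquad W_S=\mathrm{Var}\big(\mathbb E[O\mid U]\big).$$

Suppose that $O$ is a function of the couplings and the spin trajectory. Let $\mu'$ be the derivative of its mean when all inverse temperatures are shifted by a common amount, with the initial distribution fixed. Let $T_\alpha$ be the temperature of attempt $\alpha$.

**Theorem 2.** *The shared scheme has*

$$\Phi=1+(w-1)\,W_S/\sigma^2 .$$

*Moreover, $W_S\ge W_1\ge W_T$, $W_T\to W_1$ as $n\to\infty$, and*

$$W_1\ge\frac{\mu'^2}{\sum_\alpha T_\alpha^2}.\tag{11}$$

*Proof.* Given $U$, the lanes are independent and identically distributed. Two lanes therefore have covariance $W_S$, which gives $\Phi$.

The functions $\mathbb E[O\mid U_\alpha]-\mu$ are projections of $\mathbb E[O\mid U]-\mu$ onto mutually orthogonal subspaces, so $W_S\ge W_1$. The variable $R_\alpha$ records the first $\log_2n$ binary digits of $U_\alpha$. This gives $W_T\le W_1$, and martingale convergence gives the limit.

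For (11) we use the Cramér–Rao argument. Put $X_\alpha=-T_\alpha\ln U_\alpha$. This variable is exponential with rate $\beta_\alpha=1/T_\alpha$, and the flip is accepted when $X_\alpha>\Delta E$. The exchange rule involves only differences of inverse temperatures, so a common shift changes only the rates of the $X_\alpha$. Differentiating their joint density gives

$$\mu'=\sum_\alpha\mathbb E[O\,(T_\alpha-X_\alpha)]=-\sum_\alpha\mathrm{Cov}\big(\mathbb E[O\mid U_\alpha],X_\alpha\big).$$

Since $\mathrm{Var}X_\alpha=T_\alpha^2$, the Cauchy–Schwarz inequality yields $\mu'^2\le W_1\sum_\alpha T_\alpha^2$. ∎

Consider any observable with $\mu'\ne0$. With the bare update of Section 4.2, the shared scheme has $c_{\rm eff}\ge36\,W_1/\sigma^2>0$, *however wide the word is*. For BMSC, the Metropolis cost is $c=O(1/w)$, and $\Phi<1$ for all large $n$ at fixed $\mathcal F$. Table 1 compares the schemes.

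| Scheme | Random numbers per $w$ attempts | Further acceptance work | $\Phi$ |
|---|---|---|---|
| CAMSC [3] | $w$ | $w$ look-ups and comparisons | $1$ |
| Independent masks [7] | up to 7 per mask on average at $w=32$ | grows with $w$ | $1$ |
| Shared number [4] | $1$ | 3 comparisons | $1+(w-1)\dfrac{W_S}{\sigma^2}$ |
| BMSC | at most $4w/n$ | 3 loads and $6w/n$ scalar operations | at most $\dfrac{n}{n-d}\Big(1-\dfrac{W_T+W_J}{\sigma^2}\Big)$ |

*Table 1. Acceptance cost and variance factor at zero field. At $n=256$, BMSC uses at least 64 times fewer random numbers for its Metropolis updates than CAMSC.*

The thermal gain in (8) is asymptotically the best possible in a natural class of schemes.

**Theorem 3.** *Consider a scheme with $n$ lanes in which $J$ and $\eta$ are independent across lanes and different attempts use independent randomness. Suppose that, for each $\alpha$, all pairs $(U^x_\alpha,U^y_\alpha)$ with $x\neq y$ have one symmetric distribution with uniform marginals. If $\Phi\le\Phi_0$ for every observable, where $2\le\Phi_0\le n$, then every observable satisfies*

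$$\Phi\ge1-\frac{W_1}{\sigma^2}-\frac{(\Phi_0-1)^2}{n-1}.$$

*Proof.* Define a self-adjoint operator $Q_\alpha$ on functions of mean zero by $\langle f,Q_\alpha f'\rangle=\mathbb E[f(U^x_\alpha)f'(U^y_\alpha)]$. For the observable $f(U_\alpha)$, the bounds $0\le\Phi\le\Phi_0$ give

$$-\frac1{n-1}\le Q_\alpha\le\frac{\Phi_0-1}{n-1}.$$

Write the Hoeffding decomposition $\mathbb E[O\mid U]=\mu+\sum_{I\ne\emptyset}f_I$. Here $f_I$ depends on $(U_\alpha)_{\alpha\in I}$ and has mean zero in each argument. By independence of the attempts, the covariance of two lanes is

$$\sum_{I\ne\emptyset}\Big\langle f_I,\Big(\bigotimes_{\alpha\in I}Q_\alpha\Big)f_I\Big\rangle .$$

The terms with $|I|=1$ sum to at least $-W_1/(n-1)$. The others sum to at least $-\sigma^2(\Phi_0-1)^2/(n-1)^2$. Finally, $n\,\mathrm{Var}\,\bar O$ equals $\sigma^2$ plus $n-1$ times this covariance. ∎

### 5.3 Results for the Energy

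We now set $h=0$ and estimate the cancelled terms for the energy.

**Proposition 4.** *Let $O$ be the energy at inverse temperature $\beta$ just after a sublattice update, at any time in a tempering run. Let $f$ be the expected fraction of that sublattice with $\Delta E=4$ just before the update. Then*

$$W_T\ge8Nf^2\Big(p(1-p)-\frac1{4n}\Big).$$

*If the preceding configuration has the Gibbs distribution, then $f\ge(1+e^{12\beta})^{-7}$.*

*Proof.* The $N/2$ attempts of this update change the energy additively, and their random numbers are independent of the preceding configuration. Let $f_{\alpha,k}$ be the probability that attempt $\alpha$ has $\Delta E=4k$, and let $G_k(R)=\mathbb P\{U<p^k\mid R\}$. Then

$$\mathbb E[O\mid R_\alpha]=\text{const}+\sum_{k=1}^3 4k\,f_{\alpha,k}\,G_k(R_\alpha).$$

The $G_k$ are nonincreasing, so their covariances are nonnegative. The function $G_1$ is $0$ or $1$ except at one value of $R$, so $\mathrm{Var}\,G_1\ge p(1-p)-1/(4n)$. Summing $16f_{\alpha,1}^2\mathrm{Var}\,G_1$ over $\alpha$ and using convexity gives the first bound.

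In a Gibbs state, each spin takes either value with conditional probability at least $(1+e^{12\beta})^{-1}$. For any couplings, some assignment of a site and its six neighbors gives $\Delta E=4$. This proves the second bound. ∎

In equilibrium, whenever $\mathrm{Var}\,H=O(N)$ and $np(1-p)\ge1/2$, the cancelled fraction therefore stays bounded away from zero as the lattice grows.

**An exactly solvable case.** Start from random spins and update one sublattice at $p=1/8$, that is, at $T\approx1.92$. Take $n=512$ and $\mathcal F=\emptyset$. The initial bond variables $J_{ij}S_iS_j$ are independent and fair, so the energy is a sum of $N/2$ independent local energies.

A local energy $E$ equals $-2,-4,-6$ with probabilities $15/64$, $6/64$, $1/64$. The update preserves $E^2$, whose mean is 6. The updated value $E'$ satisfies

$$\mathbb E[E'\mid U]=-\tfrac{15}8+\tfrac3{16}Y,$$

where $Y=0,5,9,10$ with probabilities $448/512$, $56/512$, $7/512$, $1/512$. Thus $\mathbb EY=353/512$ and $\mathbb EY^2=2067/512$. All thresholds are multiples of $1/n$, so for every $L$,

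$$\frac{W_T}{\sigma^2}=\frac{W_S}{\sigma^2}=\frac{(3/16)^2\,\mathrm{Var}\,Y}{6-(\mathbb EE')^2}\approx0.0424 .$$

BMSC has $\Phi<0.96$. The shared scheme has $\Phi\approx2.31$ at $w=32$ and $\Phi\approx22.7$ at $w=512$. Charging the shared scheme only for the bare update, its $c_{\rm eff}$ is about 2.60 and 1.59 operations at these widths. The values for BMSC are below 1.19 and 0.085, with at most four random numbers per 512 attempts.

**Long runs.** In a long equilibrium run, the variation between realizations dominates, and the relevant term is $W_J$. Let $g(J)=\langle H\rangle_J/N$ be the equilibrium energy per spin.

For even $\ell\ge4$, let $\mathcal F_\ell$ consist of the nonempty sets that arise as the bonds traversed an odd number of times by a closed walk of length $\ell$. A closed walk through a given bond can be started along that bond, and its last step is forced. We may therefore take $d=6^{\ell-2}$.

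**Theorem 5.** *Let $z=\tanh\beta<1/8$ and $0<\kappa<2\ln(1/(8z))/\ln6$. For $n\ge128$, use $\mathcal F_\ell$ with the largest even $\ell$ such that $6^{\ell-2}\le n/2$. If the estimator $O$ satisfies $\mathbb E(O-g)^2\le\delta^2$, then*

$$\mathrm{Var}\,\bar O\le\frac{C_0}{N\,n^{1+\kappa}}+\frac{4\delta^2}{n},$$

*where $C_0$ depends only on $\beta$ and $\kappa$.*

*Proof.* The partition function is $2^N(\cosh\beta)^{3N}\Xi$. Here $\Xi$ sums $\prod z^{|\gamma|}\chi_\gamma$ over collections of vertex-disjoint polymers $\gamma$, a polymer being a connected subgraph with all degrees even.

We use the Kotecký–Preiss criterion [23] in the following form (see [24, Chapter 5]). Let $V(\gamma)$ be the vertex set of $\gamma$, and suppose that the polymer weights $\zeta$ satisfy

$$\sum_{\gamma\ni v}|\zeta(\gamma)|\,e^{a|V(\gamma)|}\le a$$

at every site $v$. Then the cluster expansion of $\ln\Xi$ converges absolutely, and the absolute values of the terms whose clusters visit $v$ sum to at most $a$.

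A polymer has an even number $m\ge4$ of bonds and at most $m$ vertices. Counting Euler circuits in both directions shows that at most $3\cdot5^{m-2}$ polymers of size $m$ contain $v$. Take $|\zeta(\gamma)|=8^{-|\gamma|}$ and $a=1/10$. With $y=e^{1/10}/8<0.14$, the sum above is at most $75y^4/(1-25y^2)<1/10$. Consequently,

$$\ln\Xi=\sum_\Gamma c_\Gamma\,z^{\|\Gamma\|}\chi_{C(\Gamma)},\qquad\sum_{\Gamma\ni v}|c_\Gamma|\,8^{-\|\Gamma\|}\le\frac1{10}.\tag{12}$$

Here $\|\Gamma\|$ counts the bonds of the cluster $\Gamma$ with multiplicity, $C(\Gamma)$ is the set of bonds with odd multiplicity, and $c_\Gamma$ depends on neither $z$ nor $J$.

Since $\langle H\rangle=-3Nz-(1-z^2)\,\partial_z\ln\Xi$, the coefficient of $\chi_C$ in $g$, for $C\ne\emptyset$, is

$$\hat g(C)=-\frac{1-z^2}{N}\sum_{\Gamma:\,C(\Gamma)=C}c_\Gamma\,\|\Gamma\|\,z^{\|\Gamma\|-1}.\tag{13}$$

A cluster is a connected multigraph with even degrees, so it has an Euler circuit. If $\|\Gamma\|\le\ell$, this circuit can be padded to length $\ell$ by retracing a bond. Hence a nonempty $C\notin\mathcal F_\ell$ receives contributions only from clusters with $\|\Gamma\|>\ell$.

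Put $B=\frac45\max_{m>\ell}m(8z)^{m-1}$. Applying (12) at one site of such a $C$ gives $|\hat g(C)|\le B/N$. Summing (12) over all sites gives $\sum|\hat g(C)|\le B$, where the sum is over the nonempty $C\notin\mathcal F_\ell$. Therefore $\sum\hat g(C)^2\le B^2/N$ over the same sets.

The quantity $\sigma^2-W_J$ is the squared $L^2$ distance from $O$ to the span of the constants and the $\chi_C$ with $C\in\mathcal F_\ell$. It is thus at most $(\delta+B/\sqrt N)^2$. Since $d\le n/2$, Theorem 1 gives

$$\mathrm{Var}\,\bar O\le\frac4n\Big(\frac{B^2}N+\delta^2\Big).$$

By the choice of $\ell$ we have $6^\ell>n/2$, so $B^2=O(n^{-\kappa})$ uniformly in $L$. ∎

With independent realizations, the disorder contribution is exactly $\mathrm{Var}(g)/n$, whatever hardware or update algorithm is used. For a plaquette $P$, (12) and (13) give $N\hat g(P)=-4z^3+O(z^5)$, uniformly in $L$. Hence $\mathrm{Var}\,g\ge48z^6(1+O(z^2))/N$. At high temperature, BMSC thus reduces the number of realizations needed for a given disorder error by an unbounded factor as that error tends to zero.

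For each $L$, the coefficient $\hat g(P)$ is also a rational function of $z$ that is not identically zero. Plaquette balancing therefore gives $W_J>0$ for the equilibrium energy at all but finitely many temperatures, including low ones.

## 6. Conclusion and Future Works

Balanced Multispin Coding runs the same Markov chain as CAMSC, with $O(1/w)$ Metropolis operations and $O(1/n)$ Metropolis random numbers per flip attempt. Its operation count per word is close to that of the shared scheme, and it avoids the growth of variance with $w$ that this scheme suffers. Its variance is within a factor $n/(n-d)$ of independent runs for every observable, and below it for temperature-dependent observables when $n$ is large.

Two questions remain open. First, the running time will depend on how well the mask table is cached, and this must be measured. Second, Theorem 5 applies far above the spin glass transition, and the thermal terms lose importance in very long runs. We have not determined the size of $W_J$ for overlap observables near the transition. It may be small, in which case (8) still guarantees essentially the accuracy of independent runs at the reduced cost.

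## References

[1] S. F. Edwards, P. W. Anderson, J. Phys. F 5 (1975) 965.

[2] K. Hukushima, K. Nemoto, J. Phys. Soc. Jpn. 65 (1996) 1604.

[3] Y. Fang, S. Feng, K.-M. Tam, Z. Yun, J. Moreno, J. Ramanujam, M. Jarrell, Parallel tempering simulation of the three-dimensional Edwards-Anderson model with compact asynchronous multispin coding on GPU, arXiv:1311.5582.

[4] M. Lulli, M. Bernaschi, G. Parisi, Highly optimized simulations on single- and multi-GPU systems of 3D Ising spin glass, arXiv:1411.0127.

[5] L. A. Fernández, E. Marinari, V. Martín-Mayor, G. Parisi, J. J. Ruiz-Lorenzo, Universal critical behavior of the 2d Ising spin glass, arXiv:1604.04533.

[6] L. A. Fernández, V. Martín-Mayor, Testing statics-dynamics equivalence at the spin-glass transition in three dimensions, arXiv:1412.4645.

[7] H. Watanabe, S. Morita, S. Todo, N. Kawashima, Fast algorithm for generating random bit strings and multispin coding for directed percolation, arXiv:1808.05009.

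[8] N. Ito, Y. Kanada, Supercomputer 25 (1988) 31.

[9] B. Block, P. Virnau, T. Preis, Comput. Phys. Commun. 181 (2010) 1549.

[10] M. Bernaschi et al., Microcanonical simulated annealing: massively parallel Monte Carlo simulations with sporadic random-number generation, arXiv:2506.16240.

[11] C. Chilin et al., Cluster moves with an entropic reservoir accelerate low-temperature simulations of three-dimensional spin glasses, arXiv:2605.25872.

[12] M. D. McKay, R. J. Beckman, W. J. Conover, Technometrics 21 (1979) 239.

[13] M. Stein, Technometrics 29 (1987) 143.

[14] A. B. Owen, SIAM J. Numer. Anal. 34 (1997) 1884.

[15] R. V. Craiu, X.-L. Meng, Ann. Statist. 33 (2005) 661.

[16] R. Farell, How should parallel Langevin chains share noise?, arXiv:2611.19784.

[17] M. Gnewuch, M. Wnuk, N. Hebbinghaus, On negatively dependent sampling schemes, variance reduction, and probabilistic upper discrepancy bounds, arXiv:1904.10796.

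[18] P. L'Ecuyer, C. Lemieux, Management Sci. 46 (2000) 1214.

[19] R. R. Varshamov, Dokl. Akad. Nauk SSSR 117 (1957) 739.

[20] A. Zunger, S.-H. Wei, L. G. Ferreira, J. E. Bernard, Phys. Rev. Lett. 65 (1990) 353.

[21] X. Blanc, C. Le Bris, F. Legoll, Some variance reduction methods for numerical stochastic homogenization, arXiv:1509.02389.

[22] L. A. Fernández, V. Martín-Mayor, Phys. Rev. E 79 (2009) 051109.

[23] R. Kotecký, D. Preiss, Commun. Math. Phys. 103 (1986) 491.

[24] S. Friedli, Y. Velenik, *Statistical Mechanics of Lattice Systems*, Cambridge University Press, 2017.
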